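\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Adjp}{\textup{Adj-perf}}
\newcommand{\Liep}{\textup{Lie-perf}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Adjoint group schemes and perfect Killing forms:\\
a proof by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{ABSTRACT.}
Vasiu proved that, over any scheme, adjoint group schemes with perfect
Killing forms are equivalent to locally free Lie algebras with perfect
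Killing forms. We give a short proof based on the trace-orthogonal
projection $\End(\g)\to\g$. This projection lifts automorphisms of $\g$ by
an explicit formula, and it also shows that the identity component of
$\Aut(\g)$ is affine. The proof uses no Lie algebra cohomology, and it needs
the structure theory of reductive groups only over algebraically closed
fields. As a supplement, we shorten the proof of Vasiu's theorem on extension
across codimension $2$.

\section*{1. Introduction}

Let $Y$ be a scheme. A smooth affine group scheme over $Y$ is
\emph{reductive} when its geometric fibres are connected reductive groups,
and \emph{adjoint} when in addition its scheme-theoretic center is trivial.
All Lie algebras over $Y$ will be locally free $\mathcal O_Y$-modules of
finite rank. The \emph{Killing form} of such a Lie algebra $\g$ is
$\kappa(x,y)=\tr(\ad x\circ\ad y)$. It is \emph{perfect} when it identifies
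$\g$ with its dual.

Our aim is a simpler proof of Theorem 1.2 below, which is due to Vasiu
\cite[Thm.~1.2]{V}. We keep his notation and his numbering of the results.

\head{1.1. The two categories.}
Write $\Liep_Y$ for the category of Lie algebras over $Y$ with perfect
Killing form. Write $\Adjp_Y$ for the category of adjoint group schemes $H$
over $Y$ such that $\Lie(H)$ lies in $\Liep_Y$. In both categories the
morphisms are the isomorphisms.

\head{1.2. Theorem.}
{\itshape For every scheme $Y$, the functor $\Lie:\Adjp_Y\to\Liep_Y$ is an
equivalence. A quasi-inverse sends $\g$ to the identity component
$\Aut(\g)^0$ of its automorphism group scheme.}

\medskip
Over a field of positive characteristic, this contains the classification of
Lie algebras with non-degenerate Killing form; see \cite{S} and, for the
history, \cite[Sect.~3]{V}. Applying the theorem over two bases gives the
following statement, which includes \cite[Cor.~1.3]{V}.

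\head{1.3. Corollary.}
{\itshape Let $Y'$ be a $Y$-scheme, let $\g$ be in $\Liep_Y$, and let $H'$
be an adjoint group scheme over $Y'$ with $\Lie(H')=\g_{Y'}$. Then $H'$,
together with this identification, is the pull back of a unique adjoint group
scheme over $Y$ with Lie algebra $\g$.}

\medskip
The second theorem of \cite{V} is independent of the first. For a dense open
subscheme $U$ of $Y$, the pair $(Y,Y\setminus U)$ is \emph{quasi-pure} when
finite \'etale covers of $U$ have unique extensions to finite \'etale covers
of $Y$.

\head{1.4. Theorem.}
{\itshape Let $Y$ be normal and noetherian, and let $U$ be an open subscheme
whose complement has codimension at least $2$. Let $G_U$ be an adjoint group
scheme over $U$ such that $\Lie(G_U)$ extends to a locally free
$\mathcal O_Y$-module.

\smallskip
\textup{\textbf{(a)}} There is a unique adjoint group scheme over $Y$
extending $G_U$.

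\smallskip
\textup{\textbf{(b)}} If $(Y,Y\setminus U)$ is quasi-pure, then every
reductive group scheme $H_U$ over $U$ with adjoint quotient $G_U$ has a
unique reductive extension to $Y$.}

\head{1.5. Method and earlier work.}
The proof of Theorem 1.2 in \cite{V}, which follows suggestions of Gabber,
has three substantial steps. We replace each of them.

\smallskip
(i) \emph{Smoothness of $\Aut(\g)$.} In \cite{V} one shows that the
obstruction to lifting an automorphism is a $2$-cocycle, computes the action
of the Casimir element, and deduces that $H^2$ vanishes. We write the lift
down. Let $\pi:\End(\g)\to\g$ be the trace-orthogonal projection. If $s$ is
any linear lift of an automorphism given modulo a square-zero ideal, then
\begin{equation}\label{lift}
x\longmapsto \pi(s\circ\ad x\circ s^{-1})
\end{equation}
is a lift that preserves the bracket (Theorem 3.2).

\smallskip
(ii) \emph{Affineness of $\Aut(\g)^0$.} In \cite{V} this comes from a theorem
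of Raynaud \cite[Exp.~XVI, Thm.~5.2]{DG}. We use $\pi$ again, and reduce it
to the semicontinuity of the rank of a matrix (Proposition 3.4).

\smallskip
(iii) \emph{Full faithfulness.} In \cite{V} one embeds $\Aut(H)$ in
$\GL_{\Lie(H)}$, using \cite[Exps.~XVI and XXIV]{DG}. We only need that $\ad$
and $\Ad$ are natural (Subsection 3.5).

\smallskip
The choice of $\Aut(\g)^0$ as the group, and the reason why its fibres are
reductive, are taken from \cite{V}. The projection $\pi$ is classical. It
underlies the usual proof that derivations are inner and Richardson's
reductive pairs \cite{R}, and such projections are applied to group elements
in \cite{BR}. For recent uses see \cite[Prop.~5.4]{HS} and
\cite[Sect.~4]{A1}. We know of no earlier use of $\pi$ as in (i) or (ii).

Two later papers treat related questions over special bases. Gille and
Pianzola \cite{GP} work over integral Jacobson $\mathbb Q$-schemes. Angiono,
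Czenky, Etingof, Ostrik, Plavnik, and Sanmarco \cite[Thm.~B]{A2} prove
smoothness and reductivity for Lie algebras in the Verlinde category over an
algebraically closed field of characteristic $p\ge5$. Their smoothness proof
also goes through the Casimir element and the Chevalley--Eilenberg complex.

Our claim about Theorem 1.4 is more modest. We keep the strategy of \cite{V}
and its essential input, the affineness of quotients by reductive subgroups
\cite[Cor.~6.12]{CTS}. We only dispense with the two long lemmas of \cite{V}
on automorphisms and on central isogenies.

Section 2 lists the standard facts we use and proves one lemma over a field.
Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.4.

\section*{2. Preliminaries}

\head{2.1. Notations.}
The letter $k$ always denotes an algebraically closed field. A subscript
denotes base change. For a ring $A$ we put
$A[\varepsilon]=A[X]/(X^2)$. The \emph{rank} of a reductive group over $k$ is
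the dimension of its maximal tori, and $X^*(T)$ is the character group of a
torus $T$.

\head{2.2. Standard facts.}
The proof of Theorem 1.2 relies on the following facts.

\smallskip
\textbf{(a)} A finitely presented $A$-scheme $X$ is smooth if
$X(R)\to X(R/I)$ is onto for all $A$-algebras $R$ and all ideals $I$ with
$I^2=0$. Smooth morphisms are open. See \cite[17.3.1 and 2.4.6]{G}.

\smallskip
\textbf{(b)} In a smooth group scheme $\Gamma$ over $Y$, the identity
components of the fibres form an open subgroup scheme $\Gamma^0$, whose
formation commutes with base change \cite[15.6.5]{G}.

\smallskip
\textbf{(c)} A morphism of smooth $Y$-schemes that is an isomorphism on all
geometric fibres is an isomorphism \cite[17.9.5]{G}.

\smallskip
\textbf{(d)} A unipotent group over $k$ fixes a non-zero vector in every
non-zero representation. In a reductive group $G$ over $k$, every element
lies in a Borel subgroup, the pairs $T\subseteq B$ of a maximal torus and a
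Borel subgroup are all conjugate, and $\Lie(G)$ is the direct sum of
$\Lie(T)$ and the root lines. If $G$ is adjoint, the simple roots form a
basis of $X^*(T)$, and an automorphism of $G$ that preserves $T$, $B$, and
each simple root is inner. See \cite[Ch.~21]{M} and \cite{H}; the last
assertion is \cite[Thm.~27.4]{H}.

\medskip
The next lemma recognizes inner automorphisms by their fixed spaces. Over
$\mathbb C$ this idea goes back to Gantmacher \cite{Ga}.

\head{2.3. Lemma.}
{\itshape Let $G$ be an adjoint group of rank $r$ over $k$. An automorphism
$\theta$ of $G$ is inner if and only if
$\dim\Ker(d\theta\circ\Ad(g)-1)\ge r$ for all $g\in G(k)$.}

\begin{proof}
Let $g\in G(k)$ lie in the Borel subgroup $B$. Its $B$-conjugacy class lies
in one coset of the unipotent radical of $B$, so its centralizer in $B$ has
dimension at least $r$. As $\Ad(g)$ fixes the Lie algebra of this
centralizer pointwise, the condition is necessary.

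Now let $\theta$ be not inner. After composing it with an inner automorphism,
we may assume that it preserves a pair $T\subseteq B$. By 2.2 (d) it permutes
a basis of $X^*(T)$ non-trivially. So $d\theta$ is not the identity on
$\Lie(T)=\Hom(X^*(T),k)$.

Let $m$ be the order of $\theta$ on $X^*(T)$. For $t\in T(k)$, the map
$(d\theta\circ\Ad(t))^m$ acts on the line of a root $\alpha$ by a scalar
$c_\alpha\chi_\alpha(t)$, where $c_\alpha$ does not depend on $t$ and
\[
\chi_\alpha=\alpha+\theta\alpha+\dots+\theta^{m-1}\alpha .
\]
These summands are roots of the same sign, so $\chi_\alpha\ne0$. We can
therefore choose $t$ so that none of the scalars equals $1$. Then the fixed
space of $d\theta\circ\Ad(t)$ lies in $\Lie(T)$. It is the fixed space of
$d\theta$ there, and has dimension less than $r$.
\end{proof}

\section*{3. Automorphisms of Lie algebras with perfect Killing forms}

Fix $\g$ in $\Liep_Y$ and put $\Gamma=\Aut(\g)$. This is a closed subgroup
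scheme of $\GL_\g$, given locally by finitely many equations. What we prove
about it in 3.2 to 3.4 is local on $Y$. So until 3.5 we take $Y=\Spec A$ and
$\g$ free of rank $n$ over $A$.

Since $\kappa$ is perfect, there is a unique linear map
$\pi:\End(\g)\to\g$ such that
\[
\kappa(\pi(u),z)=\tr(u\circ\ad z)\qquad\text{for all }u\in\End(\g),\ z\in\g .
\]
Its formation commutes with base change.

\head{3.1. Lemma.}
{\itshape For $x\in\g$, $u\in\End(\g)$, and $\gamma\in\Gamma(A)$ we have}
\[
\textbf{(a)}\ \ \pi(\ad x)=x,\qquad
\textbf{(b)}\ \ \pi(\gamma u\gamma^{-1})=\gamma\pi(u),\qquad
\textbf{(c)}\ \ \pi([\ad x,u])=[x,\pi(u)].
\]

\begin{proof}
Part (a) is the definition of $\kappa$. From
$\ad(\gamma z)=\gamma(\ad z)\gamma^{-1}$ we get, for all $z\in\g$,
\[
\kappa(\pi(\gamma u\gamma^{-1}),\gamma z)=\tr(u\circ\ad z)
=\kappa(\pi(u),z)=\kappa(\gamma\pi(u),\gamma z).
\]
This gives (b). Part (c) is (b) for $\gamma=1+\varepsilon\ad x$ over
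$A[\varepsilon]$.
\end{proof}

\head{3.2. Theorem.}
{\itshape The group scheme $\Gamma$ is smooth, and $\ad:\g\to\Lie(\Gamma)$
is an isomorphism.}

\begin{proof}
Let $I$ be an ideal of an $A$-algebra $R$ with $I^2=0$, and let
$\bar\sigma\in\Gamma(R/I)$. Every linear lift of $\bar\sigma$ to $\g_R$ is
invertible; choose one, say $s$. For $x\in\g_R$ put
\[
u_x=s(\ad x)s^{-1},\qquad \sigma x=\pi(u_x),\qquad e_x=u_x-\ad(\sigma x).
\]
Modulo $I$ we have $u_x=\ad(\bar\sigma x)$. So Lemma 3.1 (a) shows that
$\sigma$ lifts $\bar\sigma$, that $e_x\in I\End(\g_R)$, and that
$\pi(e_x)=0$. In particular $[e_x,e_y]=0$, because $I^2=0$. As
$u_{[x,y]}=[u_x,u_y]$, Lemma 3.1 (a) and (c) give
\begin{align*}
\sigma[x,y]&=\pi\bigl([\ad(\sigma x)+e_x,\ \ad(\sigma y)+e_y]\bigr)\\
&=[\sigma x,\sigma y]+[\sigma x,\pi(e_y)]+[\pi(e_x),\sigma y]
=[\sigma x,\sigma y].
\end{align*}
Thus $\sigma\in\Gamma(R)$, and $\Gamma$ is smooth by 2.2 (a).

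The Lie algebra of $\Gamma$ consists of the $D\in\End(\g)$ for which
$1+\varepsilon D$ preserves the bracket, that is, of the derivations. For a
derivation we have $\ad(Dx)=[D,\ad x]$. Applying $\pi$ gives
$Dx=[\pi(D),x]$. So $\ad$ maps onto $\Lie(\Gamma)$, and it is injective by
Lemma 3.1 (a).
\end{proof}

Let $G=\Gamma^0$, as in 2.2 (b). We identify $\Lie(G)$ with $\g$ through
$\ad$. Since $\gamma(\ad x)\gamma^{-1}=\ad(\gamma x)$, for every $A$-algebra
$R$ and every $\gamma\in\Gamma(R)$,
\begin{equation}\label{conj}
\text{conjugation by $\gamma$ on $G_R$ has differential $\gamma$.}
\end{equation}

\head{3.3. Lemma.}
{\itshape The center of $G$ is trivial, and its geometric fibres are adjoint
groups.}

\begin{proof}
By \eqref{conj}, a central point of $G$ over any $A$-algebra equals $1$. It
remains to show that the unipotent radical $N$ of a geometric fibre $G_k$ is
trivial. Choose a composition series of the $G_k$-module $\g_k$. In each
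factor the vectors fixed by $N$ form a non-zero submodule, so $N$ acts
trivially on the factors. Hence $\ad x$ is zero on the factors for
$x\in\Lie(N)$, while $\ad y$ preserves the series for every
$y\in\g_k=\Lie(G_k)$. Thus $\kappa(x,y)=0$ for all $y$, and $x=0$. As $N$ is
smooth and connected, it is trivial.
\end{proof}

\head{3.4. Proposition.}
{\itshape The open subscheme $G$ of $\Gamma$ is also closed. Therefore $G$
is affine, and so it is an adjoint group scheme.}

\begin{proof}
For a point $\gamma$ of $\Gamma$ with values in a field $F$, let $F[\gamma]$
be the subalgebra of $\End(\g_F)$ that it generates, and put
\[
a(\gamma)=\dim_F\pi(F[\gamma]),\qquad b(\gamma)=\dim_F\Ker(\gamma-1).
\]
Thus $a(\gamma)$ is the rank of the matrix with columns
$\pi(1),\pi(\gamma),\dots,\pi(\gamma^{n-1})$, and $n-b(\gamma)$ is the rank
of $\gamma-1$. So $a$ and $b$ are functions on the space $\Gamma$, with $a$
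lower semicontinuous and $b$ upper semicontinuous. By Lemma 3.1 (b), $\gamma$
fixes every vector of $\pi(F[\gamma])$. Hence $a\le b$.

We claim that \emph{the maximum of $a$ on a geometric fibre $G_k$ is the rank
$r$ of $G_k$.} Let $T$ be a maximal torus of $G_k$. Choose $t\in T(k)$ at
which the roots take pairwise distinct values, all different from $1$. The
eigenspaces of $t$ are then $\Lie(T)$ and the root lines, so $b(t)=r$. For
$x\in\Lie(T)$, the map $\ad x$ is a scalar on each eigenspace, so it is a
polynomial in $t$. Hence $x=\pi(\ad x)\in\pi(k[t])$, and $a(t)=r$. The open
subsets $\{a>r\}$ and $\{b\le r\}$ of the irreducible scheme $G_k$ are
disjoint, and the second contains $t$. So the first is empty, which proves
the claim.

By \eqref{conj}, a point $\gamma\in\Gamma(k)$ lies in $G(k)$ exactly when
conjugation by $\gamma$ is an inner automorphism of $G_k$. Lemma 2.3 and the
claim now give
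\[
\gamma\notin G(k)\quad\Longleftrightarrow\quad
b(\gamma g)<a(h)\ \text{ for some }g,h\in G(k).
\]
So $\Gamma\setminus G$ is the image, under the first projection, of the open
subset
\[
\{(\gamma,g,h): b(\gamma g)<a(h)\}\ \subseteq\ \Gamma\times_YG\times_YG .
\]
This projection is smooth, hence open. Thus $\Gamma\setminus G$ is open.
\end{proof}

\head{3.5. Proof of Theorem 1.2.}
Let $Y$ be arbitrary again. By Theorem 3.2 and Proposition 3.4, the rule
$\g\mapsto\Aut(\g)^0$ is a functor $\Liep_Y\to\Adjp_Y$, acting on
isomorphisms by conjugation. Moreover $\ad:\g\to\Lie(\Aut(\g)^0)$ is an
isomorphism.

Conversely, let $H$ be in $\Adjp_Y$. Its fibres are connected, so its adjoint
representation is a homomorphism
\[
\Ad:H\longrightarrow\Aut(\Lie(H))^0 .
\]
The differential of $\Ad$ is the isomorphism $\ad$. So on each geometric
fibre $\Ad$ is an \'etale homomorphism of smooth connected groups, and is
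therefore surjective with finite \'etale kernel. A finite \'etale normal
subgroup of a smooth connected group is central, so this kernel is trivial.
By 2.2 (c), $\Ad$ is an isomorphism.

Both isomorphisms are natural. Indeed,
\[
\ad(\varphi x)=\varphi\circ\ad x\circ\varphi^{-1}
\qquad\text{and}\qquad
\Ad(f(h))=df\circ\Ad(h)\circ(df)^{-1}
\]
for isomorphisms $\varphi$ of Lie algebras and $f$ of group schemes. Hence
the two functors are quasi-inverse. \qed

\head{3.6. Remarks.}
\textbf{(a)} In this proof, Lemma 2.3 and Proposition 3.4 serve only to show
that $G$ is affine. If one quotes Raynaud's theorem for this, as \cite{V}
does, the whole proof consists of 3.1, 3.2, 3.3, and 3.5.

\smallskip
\textbf{(b)} In \cite[Sect.~3]{V} it is shown, by going through the Dynkin
types, that a Lie algebra with perfect Killing form over a field of
characteristic $2$ is zero. Lemma 3.3 gives this directly. For a maximal
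torus $T$ of $G_k$, the space $\Lie(T)$ is orthogonal to the root lines, as
$\kappa$ is $T$-invariant. On $\Lie(T)$ we have
$\kappa(x,y)=2\sum_{\alpha>0}d\alpha(x)\,d\alpha(y)=0$. So $T$ is trivial,
and hence so is $G_k$.

\section*{4. Proof of Theorem 1.4}

Unlike Section 3, this section uses the theory of reductive groups over a
base. The argument in 4.2 is that of \cite[Sect.~4]{V} and
\cite[Sect.~6]{CTS}, with Lemma 2.3 in place of the embedding lemma for
automorphism groups proved in \cite{V}.

\head{4.1. Further standard facts.}
\textbf{(a)} An adjoint group scheme over a connected base is \'etale locally
the pull back of one split adjoint group scheme $S$ over $\mathbb Z$. We have
$\Aut(S)=S\rtimes C$, where $C$ is a finite constant group whose non-trivial
elements are outer on every geometric fibre. See
\cite[XXII 2.8, XXIII 5.6, XXIV 1.3, XXV 1.2]{DG}. The representation
$\Ad:S\to\GL_{\Lie(S)}$ is a closed embedding, by \cite[Prop.~3.3.8]{C} and
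\cite[XVI 1.5]{DG}.

\smallskip
\textbf{(b)} The quotient sheaf $\GL_{\Lie(S)}/S$ is an affine scheme
\cite[Cor.~6.12]{CTS}. So is the quotient sheaf of an affine scheme by a free
action of a finite group \cite[V 4.1]{DG}.

\smallskip
\textbf{(c)} Every adjoint group scheme $G$ has a simply connected cover
$\widetilde G$, compatible with base change, whose center $Z(\widetilde G)$
is of multiplicative type. The reductive group schemes with adjoint quotient
$G$ are the quotients $(\widetilde G\times T)/\mu$, where $T$ is a torus and
$\mu\subseteq Z(\widetilde G)\times T$ is finite of multiplicative type. See
\cite[XXII 4.1.7, 4.3.2, 6.2]{DG} and \cite[Exer.~6.5.2]{C}.

\smallskip
\textbf{(d)} Over a connected normal noetherian scheme, groups of
multiplicative type and of finite type are antiequivalent to finitely
generated abelian groups with a continuous action of the \'etale fundamental
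group \cite[X 1.2, 5.16]{DG}.

\head{4.2. Proof of Theorem 1.4 (a).}
We may assume that $Y$ is integral. A smooth affine $Y$-scheme $X$ is normal,
and $X\setminus X_U$ has codimension at least $2$ in it. So every
$Y$-morphism from $X_U$ to an affine $Y$-scheme extends uniquely to $X$. This
gives the uniqueness, up to unique isomorphism, in both parts of the theorem.
Existence in (a) is therefore local on $Y$, and we may assume that
$\Lie(G_U)$ is free, say of rank $n$.

Take $S$ and $C$ as in 4.1 (a), and fix bases of $\Lie(S)$ and $\Lie(G_U)$.
The group $C$ acts on $\GL_n/S$ by right multiplication. If $c\in C$ fixes a
$k$-point, then $dc\in\Ad(S(k))$. In that case $c$ is inner on $S_k$ by
Lemma 2.3, so $c=1$. Thus the action is free. By 4.1 (b), the quotient
$Q=(\GL_n/S)/C$ is affine, and $\GL_n\to Q$ is an $\Aut(S)$-torsor.

The rule $f\mapsto df$ is an equivariant map from the $\Aut(S)$-torsor
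$P=\Isom(S_U,G_U)$ to $\GL_n$. Hence $P$ is the pull back of $\GL_n\to Q$
along a morphism $U\to Q$. As $Q$ is affine, this morphism extends to $Y$,
and so does $P$. The twist of $S_Y$ by the extended torsor is an adjoint
group scheme extending $G_U$. \qed

\head{4.3. Proof of Theorem 1.4 (b).}
Let $G$ be the extension of $G_U$ given by (a). By 4.1 (c) we can write
$H_U=(\widetilde G_U\times_UT_U)/\mu_U$. By quasi-purity, $U$ and $Y$ have
the same fundamental group. So by 4.1 (d), $T_U$ extends to a torus $T$ over
$Y$, and $\mu_U$ extends to a finite subgroup scheme
$\mu\subseteq Z(\widetilde G)\times_YT$ of multiplicative type. Then
$(\widetilde G\times_YT)/\mu$ is a reductive group scheme extending $H_U$.
\qed

\begin{thebibliography}{CTS}

\bibitem[A1]{A1}
I. Angiono, A. Czenky, P. Etingof, V. Ostrik, J. Plavnik, and G. Sanmarco,
\emph{Lie algebras in symmetric tensor categories}, arXiv:2610.27492.

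\bibitem[A2]{A2}
I. Angiono, A. Czenky, P. Etingof, V. Ostrik, J. Plavnik, and G. Sanmarco,
\emph{Strongly semisimple Lie algebras in $\mathrm{Ver}_p$},
arXiv:2612.20159.

\bibitem[BR]{BR}
P. Bardsley and R. W. Richardson,
\emph{\'Etale slices for algebraic transformation groups in
characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985),
295--317.

\bibitem[C]{C}
B. Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en
groupes, Vol. I, Panor. Synth\`eses \textbf{42/43}, Soc. Math. France, 2014,
93--444.

\bibitem[CTS]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{Fibr\'es quadratiques et composantes connexes r\'eelles},
Math. Ann. \textbf{244} (1979), 105--134.

\bibitem[DG]{DG}
M. Demazure, A. Grothendieck, et al., \emph{Sch\'emas en groupes} (SGA 3),
Lecture Notes in Math. \textbf{151--153}, Springer, 1970.

\bibitem[G]{G}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV},
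Publ. Math. IH\'ES \textbf{24} (1965), \textbf{28} (1966), and
\textbf{32} (1967).

\bibitem[Ga]{Ga}
F. Gantmacher, \emph{Canonical representation of automorphisms of a complex
semi-simple Lie group}, Mat. Sbornik \textbf{5 (47)} (1939), 101--146.

\bibitem[GP]{GP}
P. Gille and A. Pianzola, \emph{Fiberwise criteria for twisted forms of
algebraic structures}, arXiv:2309.08212.

\bibitem[H]{H}
J. E. Humphreys, \emph{Linear algebraic groups}, Grad. Texts in Math.
\textbf{21}, Springer, 1975.

\bibitem[HS]{HS}
S. Herpel and D. I. Stewart, \emph{On the smoothness of normalisers and the
subalgebra structure of modular Lie algebras}, arXiv:1402.6280.

\bibitem[M]{M}
J. S. Milne, \emph{Algebraic groups}, Cambridge Stud. Adv. Math.
\textbf{170}, Cambridge Univ. Press, 2017.

\bibitem[R]{R}
R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic
groups}, Ann. of Math. (2) \textbf{86} (1967), 1--15.

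\bibitem[S]{S}
G. B. Seligman, \emph{Modular Lie algebras}, Ergeb. Math. Grenzgeb.
\textbf{40}, Springer, 1967.

\bibitem[V]{V}
A. Vasiu, \emph{Extension theorems for reductive group schemes},
Algebra \& Number Theory \textbf{10} (2016), no. 1, 89--115;
arXiv:math/0406508.

\end{thebibliography}
\end{document}
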